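\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\F{\mathcal F}\def\D{\mathcal D}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\res}{res}

\title{The Exact Range of the Bethe Ansatz\\ for the Ruijsenaars Model of $BC$-Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chalykh constructed Bethe eigenfunctions of the elliptic Ruijsenaars operator of type $BC_1$ with integer couplings. For irrational step we find all eigenfunctions of Bethe type, for arbitrary complex couplings and at every eigenvalue. A single such eigenfunction without reflection symmetry forces the couplings to be integers, up to equivalence. For integer couplings we prove that the ansatz is complete, and we compute the spectral curve, its arithmetic genus and the commutant. Finally, for every $n$ and every step that is not a period, the $BC_n$ Hamiltonian has Bloch eigenfunctions with arbitrary growth exponents if and only if its couplings are integers, up to equivalence.
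\end{abstract}

\noindent\emph{Key words:} van Diejen operator; Bethe ansatz; finite-gap operator; spectral curve.

\section{Introduction}

The elliptic Ruijsenaars model of type $BC_1$, due to van Diejen \cite{vD,KH}, is governed by the operator
\begin{gather}
L=a(z)T+b(z)T^{-1}+c(z),\qquad (Tf)(z)=f(z+2\gamma),\label{L}\\
a(z)=\prod_{p=0}^3\frac{\sigma_p(z-\mu_p)\,\sigma_p(z+\gamma-\mu'_p)}{\sigma_p(z)\,\sigma_p(z+\gamma)},\qquad b(z)=a(-z).\label{a}
\end{gather}
The elliptic function $c$ and the notation are described in Section~2. The operator contains the difference Lam\'e operator as a special case, and its continuous limit is the Treibich--Verdier operator $-d^2/dz^2+\sum_p l_p(l_p+1)\wp(z+\omega_p)$.

At integer couplings both of these are well understood. The difference Lam\'e operator with coupling $m$ has a spectral curve of genus $2m$, by Krichever--Zabrodin \cite{KZ} and Felder--Varchenko \cite{FV}; see also \cite{Z}. For the Treibich--Verdier operator the genus is known \cite{GW}, and the spectral polynomial is a product of characteristic polynomials on invariant subspaces \cite{Ta}.

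For $L$ itself, Chalykh \cite{C07} considered irrational $\gamma$ and
\begin{equation}\label{int}
\mu_p=2\gamma m_p,\qquad \mu'_p=2\gamma m'_p,\qquad m_p,m'_p\in\Z_{\ge0}.
\end{equation}
He proved that $e^{kz}\prod_i\sigma(z+t_i)$ is an eigenfunction if it satisfies certain Bethe equations and no sum $t_i+t_j$ with $i\ne j$ is a period. He also outlined, without details, the spectral curve and completeness for generic eigenvalues. Outside \eqref{int}, eigenfunctions built from even theta functions are known under balancing conditions on the couplings; see \cite{K,Sp,AN}.

Our main result is that nothing else occurs. Theorem~\ref{A} classifies the eigenfunctions of Bethe type for all complex couplings. In particular, $L$ is finite-gap \emph{only} in the integer case. Theorem~\ref{B} treats that case, including negative integers. It removes the restriction on $t_i+t_j$, proves completeness at \emph{every} eigenvalue, and gives the equation of the spectral curve. The genus is a sum of two Treibich--Verdier genera. Theorem~\ref{C} extends the criterion to any number of particles and to rational as well as irrational steps.

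In several variables, Bloch eigenfunctions at integer couplings were constructed in \cite{C02} for the trigonometric models and in \cite{Bi} for type $A$. The paper \cite{CEO} treats differential operators and two difference operators in dimension two.

Several tools are borrowed. The invariant space $Q$ comes from \cite{C02,C07}, and Lemma~\ref{even} from \cite{C07}. System \eqref{S} is the stationary Toda system \cite{Te}. Elliptic solutions of a Riccati equation are the usual test for reducibility of a difference equation \cite{ADR}. The reduction to finite matrices at rational step appears in \cite{FTV,Z}. For a geometric approach to spectral curves of doubly periodic Toda solutions, see Treibich \cite{Tr}.

\section{Ruijsenaars operator of type $BC_1$}

\subsection{Preliminaries}

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of the lattice $\Lambda=2\Gamma$, where $\Gamma=\Z\omega_1+\Z\omega_2$. Put $\omega_0=0$ and $\omega_3=-\omega_1-\omega_2$. Let $\eta:\C\to\C$ be the $\R$-linear map with $\eta(\omega_s)=\zeta(\omega_s)$ for $s=1,2$. By Legendre's relation it is not $\C$-linear. Set $\sigma_0=\sigma$ and $\sigma_p(z)=e^{-\eta(\omega_p)z}\sigma(z+\omega_p)/\sigma(\omega_p)$ for $p=1,2,3$. For $\omega\in\omega_p+\Lambda$,
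\begin{equation}\label{refl}
\sigma_q(2\omega-z)=\pm e^{2\eta(\omega)(\omega-z)}\sigma_q(z),\quad\text{with the minus sign exactly when }q=p.
\end{equation}

We write
\[
h=2\gamma,\qquad \Pi=\Lambda+h\Z,\qquad f^\pm(z)=f(z\pm h),\qquad \check f(z)=f(-z),
\]
and always assume $h\notin\Lambda$. The step is \emph{rational} if $h\in\mathbb Q\Lambda$ and \emph{irrational} otherwise. \emph{Elliptic} means $\Lambda$-periodic, and \emph{periodic} means $h$-periodic. An \emph{orbit} is a coset of $h\Z$, in $\C$ or in $\C/\Lambda$. Infinite orbits are ordered so that $z+h$ is to the right of $z$.

A \emph{Bloch function} is a meromorphic $f\neq0$ with $f(z+\lambda)=\chi(\lambda)f(z)$ for a character $\chi$ of $\Lambda$. Let $\F_m^\chi$ consist of $0$ and all $\sigma^mf$ with such $f$. Its nonzero entire elements are the \emph{theta functions of order $m$}. They are the multiples of the functions
\begin{equation}\label{psi}
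\psi(z)=e^{kz}\prod_{i=1}^m\sigma(z+t_i).
\end{equation}
For $m>0$ the entire elements of $\F_m^\chi$ form a space of dimension $m$.

For any meromorphic $F\ne0$, the equation $\psi^+=F\psi$ has a nonzero meromorphic solution \cite{P}. For irrational step we also use three elementary facts.
\begin{itemize}
\item A periodic Bloch function has no zeros or poles. Hence it is a \emph{trivial factor} $Ce^{2\pi ijz/h}$, $j\in\Z$.
\item An elliptic function with period $2h$ is constant. Hence $g\mapsto g+g^-$ is injective on elliptic functions.
\item If $F$ is Bloch and $\psi^+=F\psi$, the order of $\psi$ is eventually constant at each end of an orbit. A periodic factor makes it zero at the left end, and we then call $\psi$ \emph{normalized} on that orbit. If $F$ has degree zero on every orbit, the normalized orders form a divisor $Z$ on $\C/\Lambda$. It is the unique divisor with $Z(z+h)-Z(z)=\ord_zF$, and we call it the \emph{primitive} of $F$.
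\end{itemize}

\subsection{The operator}

Let $x_1,\dots,x_8$ be the numbers $\mu_p+\gamma-\omega_p$ and $\mu_p'-\omega_p$, and put $\ell=\sum_p(\mu_p+\mu'_p)=\sum_ix_i-2h$. Up to a constant factor,
\begin{equation}\label{ax}
a(z)=\frac{\prod_{i=1}^8\sigma(z+\gamma-x_i)}{\sigma(2z)\sigma(2z+h)},\qquad\text{and}\qquad a(z+2\omega)=e^{-2\eta(\omega)\ell}a(z)\quad(\omega\in\Gamma).
\end{equation}
We allow four signs $\delta_p=\pm1$ in the remaining coefficient:
\begin{equation}\label{c}
c=-\sum_{p=0}^3\delta_pc_p\,\varphi(z+\omega_p),\quad \varphi(z)=\zeta(z+\gamma)-\zeta(z-\gamma),\quad c_p=e^{\eta(\omega_p)\ell}\res_{\omega_p-\gamma}a .
\end{equation}
Van Diejen's operator is the case $\delta=1$, meaning that all $\delta_p=1$. The overall sign of $c$ is then the one that makes $a+c$ regular at $-\gamma$, as required in \cite{C07}. In the normalization \eqref{ax}, $c_p$ equals $\prod_i\sigma_p(x_i)$ times a nonzero constant independent of $x$.

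\subsection{Symmetries}

The function $c$ is even, so $L$ commutes with $f\mapsto\check f$. More generally, for $\omega\in\omega_p+\Lambda$ put
\[
f_\omega(u)=e^{-\eta(\omega)\ell u/h}f(\omega+u),\qquad a^\omega(u)=e^{\eta(\omega)\ell}a(\omega+u).
\]
By \eqref{ax},
\begin{equation}\label{loc}
(Lf)_\omega=\bigl(a^\omega(u)T+a^\omega(-u)T^{-1}+c(\omega+u)\bigr)f_\omega ,
\end{equation}
and this operator commutes with $u\mapsto-u$.

We call $L$ and $\lambda\Psi^{-1}L\Psi$ \emph{equivalent}, for $\lambda\in\C^*$ and meromorphic $\Psi\ne0$. The function
\[
U(z)=a(z)b(z+h)=U(-z-h)
\]
is elliptic. Its zeros are $\pm x_i-\gamma$ and its poles are $\omega_p$, $\omega_p-h$ and $\omega_p-\gamma$ (twice), subject to cancellation. Two operators are equivalent exactly when their data are $(U,c)$ and $(\lambda^2U,\lambda c)$ for some $\lambda$. For example, $\delta\mapsto-\delta$ is an equivalence. The next lemma is a form of the known $D_8$ symmetry \cite{R,AN}.

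\begin{lemma}\label{sym}
Let $\omega\in\omega_p+\Lambda$. Replacing one $x_i$ by $2\omega-x_i$, and $\delta_p$ by $-\delta_p$, gives an equivalent operator.
\end{lemma}

\begin{proof}
Put $\lambda=e^{2\eta(\omega)(\omega-x_i)}$. By \eqref{refl}, $U$ is multiplied by $\lambda^2$, $c_p$ by $-\lambda$, and the other $c_q$ by $\lambda$.
\end{proof}

We call this a \emph{reflection of type $p$}. Reflections generate all sign changes of the $x_i$ and all their translations by periods. Changing $\delta_p$ is equivalent to changing the sign of $\mu_p'$.

We call $L$ \emph{integral} if it is equivalent to an operator with couplings \eqref{int} and some signs $\delta$.

\begin{lemma}\label{crit}
The following are equivalent:
\begin{itemize}
\item[(i)] $L$ is integral;
\item[(ii)] the $x_i$ lie in $\frac12\Pi$ and are equally distributed among the classes of $\frac12\Pi/\Pi$;
\item[(iii)] $U$ has degree zero on every orbit in $\C/\Lambda$.
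\end{itemize}
\end{lemma}

\begin{proof}
The eight points $\omega_p$, $\omega_p+\gamma$ are equally distributed in $\frac12\Pi/\Pi$. With the list of zeros and poles of $U$, this gives (ii)$\Leftrightarrow$(iii). It also gives (i)$\Rightarrow$(iii), since equivalence preserves the divisor of $U$. Given (ii), permute the $x_i$ and translate them by periods to get $\mu_p=hm_p$ and $\mu_p'=hm'_p$ with $m_p,m_p'\in\Z$. The reflections $m_p\mapsto-1-m_p$ and $m'_p\mapsto-m_p'$ then lead to \eqref{int}.
\end{proof}

For irrational step there are eight classes, so (ii) says that each class contains some $x_i$.

\section{Bethe ansatz}

In this section the step is irrational, as in \cite{C07}. For meromorphic $\psi\neq0$ put
\[
r=a\psi^+/\psi,\qquad r^*=b\psi^-/\psi=U^-/r^- .
\]
The equation $L\psi=E\psi$ becomes the Riccati equation
\begin{equation}\label{ric}
r+U^-/r^-=E-c .
\end{equation}
A \emph{Bethe eigenfunction} is an eigenfunction whose $r$ is elliptic, considered up to a periodic factor. This includes every eigenfunction which is a Bloch function in some gauge where $L$ has elliptic coefficients.

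Replacing $\psi$ by $\check\psi$ replaces $r$ by $\tilde r(z)=r^*(-z)$. We call $\psi$ \emph{symmetric} if $\check\psi/\psi$ is periodic. This means $\tilde r=r$, that is,
\begin{equation}\label{rsym}
r(z)\,r(-z-h)=U(z).
\end{equation}
Let $\D$ be the algebra generated by the elliptic functions and $(aT)^{\pm1}$. It contains $L$. All these notions are preserved by equivalence.

\begin{theorem}\label{A}
Let the couplings be arbitrary complex numbers, and let $\delta=1$.
\begin{itemize}
\item[(a)] $L$ has a symmetric Bethe eigenfunction if and only if
\begin{equation}\label{spin}
s_1x_1+\dots+s_8x_8\in 2h\Z_{>0}+2\Lambda\quad\text{for some signs $s_i$ with }s_1\cdots s_8=1 .
\end{equation}
Each such eigenfunction is carried by an equivalence to an eigenfunction $\prod_{j=1}^N\sigma(z-t_j)\sigma(z+t_j)$ of an operator with $\delta=1$ and $\ell=2Nh$. Only finitely many eigenvalues of $L$ arise in this way.
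\item[(b)] The following are equivalent:
\begin{itemize}
\item[(1)] $L$ is integral;
\item[(2)] $L$ has a Bethe eigenfunction for every $E\in\C$;
\item[(3)] $L$ has Bethe eigenfunctions for infinitely many $E$;
\item[(4)] $L$ has at least one non-symmetric Bethe eigenfunction;
\item[(5)] $L$ commutes with an element of $\D\setminus\C[L]$.
\end{itemize}
\end{itemize}
\end{theorem}

Now assume \eqref{int}, with any signs $\delta$, and put $m=\sum_p(m_p+m_p')$. The \emph{Bethe equations} for \eqref{psi} are
\begin{equation}\label{bethe}
\begin{aligned}
\psi_{\omega_p}(2j\gamma)&=\psi_{\omega_p}(-2j\gamma)&&(1\le j\le m_p),\\
\psi_{\omega_p}((2j-1)\gamma)&=\delta_p\,\psi_{\omega_p}(-(2j-1)\gamma)&&(1\le j\le m'_p),
\end{aligned}
\end{equation}
where $p=0,\dots,3$. For $\delta=1$ they are the equations of \cite{C07}.

Take $\kappa\in\{0,1\}$ and $\varepsilon\in\{0,1\}^4$ with $|\varepsilon|=\sum\varepsilon_p\equiv m\pmod2$. Let $V_{\kappa,\varepsilon}$ be the space of entire solutions of \eqref{bethe} in
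\begin{equation}\label{M}
e^{\pi i\kappa z/h}\,\sigma^{m-|\varepsilon|}\prod_p\sigma_p^{\varepsilon_p}\cdot\C(\wp).
\end{equation}
For $l\in\Z^4_{\ge0}$ with sum $|l|$, let
\[
\mathsf g(l)=\begin{cases}\max\{\max_p l_p,\ \frac12|l|-\min_pl_p\},&|l|\text{ even},\\[2pt] \max\{\max_pl_p,\ \frac12(|l|+1)\},&|l|\text{ odd}.\end{cases}
\]
This is the Treibich--Verdier genus. Extend $\mathsf g$ to $\Z^4$ by invariance under each map $l_p\mapsto-1-l_p$.

\begin{theorem}\label{B}
Assume \eqref{int}, with arbitrary signs $\delta_p$.
\begin{itemize}
\item[(a)] Every non-symmetric solution \eqref{psi} of the Bethe equations is an eigenfunction of $L$. The symmetric solutions are, up to trivial factors, the nonzero elements of the spaces $V_{\kappa,\varepsilon}$. These spaces are $L$-invariant, and
\begin{equation}\label{dim}
\dim V_{\kappa,\varepsilon}=\max\Bigl\{0,\ \tfrac12\sum_p(-1)^{\varepsilon_p}\bigl(m_p+\tfrac12+(-1)^\kappa\delta_pm_p'\bigr)\Bigr\}.
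\end{equation}
\item[(b)] Every Bethe eigenfunction is represented by a solution \eqref{psi} of \eqref{bethe}. The Bethe eigenfunctions are in bijection with the points $(E,w)$ of the affine curve
\begin{equation}\label{curve}
w^2=R(E),\qquad R(E)=\prod_{\kappa,\varepsilon}\det\bigl(E-L|_{V_{\kappa,\varepsilon}}\bigr).
\end{equation}
Here $E$ is the eigenvalue, and $\psi\mapsto\check\psi$ corresponds to $w\mapsto-w$.
\item[(c)] The degree of $R$ is $2G+2$, where
\begin{equation}\label{genus}
G=\mathsf g\bigl((m_p+\delta_pm'_p)_p\bigr)+\mathsf g\bigl((m_p-\delta_pm'_p)_p\bigr).
\end{equation}
The commutant of $L$ in $\D$ is $\C[L,W]$, where $W=(aT)^{G+1}+\dots-(bT^{-1})^{G+1}$ and $W^2=R(L)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) contains the main theorem of \cite{C07}. Indeed, a symmetric solution with $t_i+t_j\notin\Lambda$ for all $i\ne j$ has $|\varepsilon|=m$, and then $V_{\kappa,\varepsilon}$ is one-dimensional.
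\end{remark}

\begin{remark}
We do not assume that $R$ has simple roots, so $G$ is the arithmetic genus. If only $m_0$ is nonzero, \eqref{genus} gives $G=2m_0$, in agreement with \cite{KZ,FV}. If only $m'_0$ is nonzero, it gives $G=2m_0'-1$.
\end{remark}

The proofs occupy the rest of this section.

\subsection{Invariant subspaces}

Let the couplings be arbitrary. An orbit is \emph{special} if it lies in $\frac12\Pi$. On all other orbits $a$, $b$, $c$ are regular. A special orbit has the form $\omega+O$, where $\omega\in\omega_p+\Lambda$ and $O=\{u_j\}_{j\in\Z}$ is of one of two kinds:
\[
\text{(I)}\quad u_j=2j\gamma,\ \ \delta_O=1;\qquad\qquad\text{(II)}\quad u_j=(2j-1)\gamma,\ \ \delta_O=\delta_p .
\]
Let $\nu$ be the least $j\ge0$ such that the numerator in \eqref{ax} vanishes at $\omega+u_j$, with $\nu=\infty$ if there is none. Let $Q_O$ be the space of meromorphic $f(u)$ which are regular on $O$ and satisfy
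\[
f(u_j)=\delta_Of(-u_j)\qquad(1\le j\le\nu).
\]
Let $D$ be the operator \eqref{loc} minus a constant $E$.

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] If $f$ is regular on $O$, then $f\in Q_O$ if and only if $Df\in Q_O$.
\item[(ii)] Suppose that the numerator in \eqref{ax} has no zero on $\omega+O$, except for a simple zero at $\omega+u_\nu$ when $\nu<\infty$. If $f$ is regular at $u_j$ for $j\ll0$ and $Df\in Q_O$, then $f\in Q_O$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof write $D=aT+\check aT^{-1}+c$ and $\delta=\delta_O$. If $\nu=0$, all coefficients are regular on $O$, and both claims are immediate.

Let $\nu\ge1$. The only pole of $a$ on $O$ is a simple pole at $u_0$, with residue $\rho\ne0$. In case (I), $c$ is regular on $O$. In case (II), it has simple poles at $\pm\gamma$, with residue $-\delta\rho$ at $-\gamma$. Put $d=\frac12(f-\delta\check f)$. If $f$ is regular at $u_{-1},u_0,u_1$, then in both cases
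\begin{equation}\label{res}
\res_{u_0}Df=2\rho\,d(u_1).
\end{equation}
Moreover, for $j\geq1$,
\begin{equation}\label{step}
d(u_1)=\dots=d(u_j)=0\quad\Longrightarrow\quad Dd-ad^+\ \text{vanishes at }u_j .
\end{equation}
This is clear for $j>1$. For $j=1$ in case (I), use $d(0)=0$. For $j=1$ in case (II), the polar parts of $\check a$ and $c$ contribute $\delta\rho\,(d(\gamma-t)+d(\gamma+t))/t=O(t)$ at $u=\gamma+t$.

(i) The operator $D$ preserves parity, so $D(f-d)\in Q_O$ by \eqref{res}. We have $a(u_j)\ne0$ for $0<j<\nu$, and $a(u_\nu)=0$ if $\nu<\infty$. By \eqref{res} and \eqref{step}, $d$ therefore vanishes at all $u_j$ with $1\le j\le\nu$ if and only if $Dd$ is regular on $O$ and vanishes at these points.

(ii) Use the recursion $f^+=(Df-cf-\check af^-)/a$ from left to right. It shows that $f$ is regular up to $u_1$. Then \eqref{res} gives $d(u_1)=0$, so $cf+\check af^-$ is regular at $u_1$. The recursion thus continues as far as $u_\nu$, and \eqref{step} gives $d(u_j)=0$ for $1\le j\le\nu$. If $\nu<\infty$, \eqref{step} also shows that $ad^+$ vanishes at $u_\nu$. The zero of $a$ is simple, so $d$, and hence $f$, is regular at $u_{\nu+1}$. Beyond this point the recursion has regular coefficients.
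\end{proof}

\subsection{Arbitrary couplings}

\begin{proof}[Proof of (4)$\Rightarrow$(1) in Theorem~\ref{A}]
Suppose that $L$ is not integral. By Lemma~\ref{crit}, the numerator in \eqref{ax} has no zeros on some special orbit $\omega+O$. Let $\psi$ be a Bethe eigenfunction, normalized on this orbit. By Lemma~\ref{local}(ii), $\psi_\omega(u_j)=\delta_O\psi_\omega(-u_j)$ for all $j\geq1$. These values are nonzero for large $j$. Since $r^*$ is elliptic,
\[
r(\omega+u)=a^\omega(u)\frac{\psi_\omega(u+h)}{\psi_\omega(u)},\qquad
\tilde r(\omega+u)=r^*(\omega-u)=a^\omega(u)\frac{\psi_\omega(-u-h)}{\psi_\omega(-u)} .
\]
So $r$ and $\tilde r$ agree at infinitely many points of $\C/\Lambda$, and $\psi$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
Assume \eqref{spin}. An even number of sign changes and a translation by an element of $2\Lambda$ involve an even number of reflections of each type. So $L$ is equivalent to an operator with $\delta=1$ and $\ell=2Nh$, $N\ge0$. Consider the span of $\sigma^{2N}\wp^j$, $0\le j\le N$, which is the space of even entire elements of $\F^1_{2N}$. For $f$ in this space every $f_\omega$ is even. By Lemma~\ref{local}(i) the space is invariant, and any eigenvector in it is a symmetric Bethe eigenfunction.

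Conversely, let $r$ be an elliptic solution of \eqref{ric} and \eqref{rsym}. For $y_i\equiv\pm x_i \pmod\Lambda$, write $a_y$, $U_y$, $c_{y,\delta}$ for the data with parameters $y$. Call $y$ \emph{admissible} if $r/a_y$ has degree zero on every orbit and its primitive $Z$ is effective. By \eqref{rsym}, the order of $r/a_y$ changes sign under $z\mapsto-z-h$. Hence its degree on special orbits is always zero, and $Z(-z)=Z(z)$ whenever $Z$ exists.

\emph{Step 1: an admissible $y$ exists.} Choosing $y$ means assigning to $a_y$ one point from each pair $\pm x_i-\gamma$.

If the pair lies on a special orbit, choose the point $\omega+u_j$ with $j\ge0$. The recursion from the left then shows that $Z(\omega+u_j)\geq0$ for $j\le0$. Symmetry gives the same for $j>0$.

The other orbits come in pairs $\mathcal O\ne-\mathcal O$, and a choice on $\mathcal O$ determines the choice on $-\mathcal O$. For $z\in\mathcal O$ put
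\[
S(z)=\sum_{z'<z}\ord_{z'}r,\qquad S^*(z)=\sum_{z'\ge z}\ord_{z'}(U/r).
\]
The first is the order of an eigenfunction of $T+c+U^-T^{-1}$ which is regular at the left end. The second is the order of an eigenfunction of $UT+c+T^{-1}$ which is regular at the right end. Since $U$ and $c$ are regular on $\mathcal O$, recursion gives $S,S^*\ge0$. In particular $0\le\deg_{\mathcal O}r\le\deg_{\mathcal O}U$.

Assign to $a_y$ the $\deg_{\mathcal O}r$ rightmost zeros of $U$ on $\mathcal O$, counted with multiplicity. If no assigned zero lies to the left of $z$, then $Z(z)=S(z)$. Otherwise $Z(z)=S^*(z)$. So $Z\ge0$ on $\mathcal O$, and by symmetry on $-\mathcal O$.

\emph{Step 2: a minimal choice.} Take an admissible $y$ with $M=\deg Z$ as small as possible. Then $Z$ is the divisor of a function
\[
\phi=\prod_p\sigma_p^{\varepsilon_p}\prod_{j=1}^N\sigma(z-t_j)\sigma(z+t_j),\qquad\varepsilon_p\in\{0,1\}.
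\]
Abel's theorem for $r$ gives $\sum y_i-2h\equiv Mh\pmod\Lambda$. Translate $y_1$ by a period to make this an equality. Then $a_y\phi^+/\phi$ is elliptic and has the same divisor as $r$. So $r=\lambda a_y\phi^+/\phi$ for a constant $\lambda$, and \eqref{rsym} gives $U=\lambda^2U_y$. By Lemma~\ref{sym}, $c=\lambda c_{y,\delta}$ for some signs $\delta$. Thus $\phi$ is an entire eigenfunction of the operator with parameters $(y,\delta)$. By \eqref{refl}, $\phi_{\omega_p}$ has parity $(-1)^{\varepsilon_p}$.

Suppose that $\varepsilon_p=1$, and take the orbit of kind (I) at $\omega_p$. By Lemma~\ref{local}(i), the odd function $\phi_{\omega_p}$ vanishes at all points of $O$ from $-u_\nu$ to $u_\nu$. In particular $\nu<\infty$, so $y_i-\gamma\equiv\omega_p+u_\nu$ for some $i$. Replacing $y_i$ by $-y_i$ lowers $Z$ by one at exactly these points. This contradicts minimality. Hence all $\varepsilon_p=0$ and $M=2N$.

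If $\delta_p=-1$ and $c_p\ne0$, the same argument applies on the orbit of kind (II), where now $\nu\geq1$. So we may take $\delta=1$. This proves the second assertion of (a).

\emph{Step 3: the condition \eqref{spin}.} Pass from $x$ to $y$ by reflections, $k_p$ of them of type $p$. Compare Lemma~\ref{sym} with $(U,c)=(\lambda^2U_y,\lambda c_{y,1})$. We see that $k_p$ has the same parity for all $p$ with $c_p\ne0$. If $c_p=0$, then some $x_i\in\omega_p+\Lambda$. Reflecting this $x_i$ about itself changes the parity of $k_p$ and nothing else. So we may assume that all four $k_p$ have the same parity.

Since $\sum\omega_p=0$, this gives $y_i=s_ix_i+\lambda_i$ with $\prod s_i=1$ and $\sum\lambda_i\in2\Lambda$. Now \eqref{spin} follows from $\sum y_i=2(N+1)h$.

Finally, there are finitely many choices of $y$ modulo $\Lambda$. Each determines $N$, and determines $\lambda a_y$ up to sign. So $E$ is an eigenvalue of one of finitely many finite matrices.
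\end{proof}

\subsection{Integer couplings}

Assume \eqref{int}. Then $\ell=mh$, so $\D$ preserves each $\F_m^\chi$. Lemma~\ref{local}(ii) applies on every special orbit, with $\nu=m_p$ or $m_p'$. On the other orbits $a$ has no zeros.

Let $Q$ be the space of entire $f$ with $f_\omega\in Q_O$ for all $\omega\in\Gamma$ and both kinds of $O$. It is stable under $f\mapsto\check f$, and $LQ\subset Q$ by Lemma~\ref{local}(i). For $f\in\F_m^\chi$, translating $\omega$ by a period multiplies $f_\omega$ by a constant independent of $f$. So $\F^\chi_m\cap Q$ is the space of entire solutions of \eqref{bethe} in $\F_m^\chi$.

\begin{lemma}\label{reg}
If $f\in\F_m^\chi$ and $(L-E)f\in Q$, then $f\in Q$. Every Bethe eigenfunction is represented by a theta function of order $m$ lying in $Q$.
\end{lemma}

\begin{proof}
The function $f$ is regular at the left end of every orbit. Apply Lemma~\ref{local}(ii) on special orbits, and plain recursion on the others.

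In the same way, a Bethe eigenfunction $\psi$ normalized on an orbit is regular on that orbit. So its order at the right end is at least its order at the left end. Applying this to $\check\psi$ gives equality. Thus $r/a$ has degree zero on every orbit, and its primitive $Z$ is effective. Abel's theorem gives $(m-\deg Z)h\in\Lambda$, so $\deg Z=m$. If $\phi$ is a theta function with divisor $Z$, then $r=e^{hk}a\phi^+/\phi$ for some $k$. So $e^{kz}\phi$ represents $\psi$, and it lies in $Q$ by the first claim.
\end{proof}

Put
\[
\Phi(z)=\prod_p\ \prod_{j=1}^{m_p}\sigma_p(z-2j\gamma)\prod_{j=1}^{m'_p}\sigma_p(z-(2j-1)\gamma),\qquad\Delta=\Phi\check\Phi .
\]
Then $\Phi^+=\Phi/a$ and $\Delta^+/\Delta=b^+/a$. The function $\Delta$ is an even element of $\F^1_{2m}$, with $2m$ distinct zeros, none of them at $0$.

\begin{lemma}[cf.\ \cite{C07}]\label{even}
If $\psi_1,\psi_2\in\F_m^\chi\cap Q$, then $\psi_1\check\psi_2=\psi_2\check\psi_1$.
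\end{lemma}

\begin{proof}
The difference is an entire element of $\F^1_{2m}$. It vanishes at $0$ and, by \eqref{bethe}, at the $2m$ zeros of $\Delta$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Let $\psi\in\F^\chi_m\cap Q$ be non-symmetric, so that $s=r-\tilde r\ne0$. Let $f\psi$ be any element of the same space. By Lemma~\ref{even}, both $f$ and $L(f\psi)/\psi=rf^++r^*f^-+cf$ are even elliptic functions. This gives $sf^+=\check sf^-$. The case $f=1$ shows that $s=\check s$. Hence $f^+=f^-$, and $f$ is constant. So the invariant space $\F_m^\chi\cap Q$ is spanned by $\psi$, which is therefore an eigenfunction.

If $\psi$ is symmetric, then $\check\psi/\psi$ is a trivial factor. After removing a trivial factor, $\psi$ is $e^{\pi i\kappa z/h}$ times an even or odd theta function. So it lies in one of the spaces \eqref{M}, and $(\kappa,\varepsilon)$ is uniquely determined. These spaces are $L$-invariant, since conjugation by $e^{\pi iz/h}$ only changes the signs of $a$ and $b$.

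The entire elements of \eqref{M} correspond to polynomials in $\wp$ of degree at most $(m-|\varepsilon|)/2$. The first line of \eqref{bethe} is automatic if $\varepsilon_p=0$, and otherwise prescribes $m_p$ roots. The second line is automatic if $(-1)^{\varepsilon_p+\kappa}=\delta_p$, and otherwise prescribes $m'_p$ roots. All these roots are distinct, and \eqref{dim} follows.
\end{proof}

\subsection{Spectral curve}

We keep the assumption \eqref{int}, and consider the following linear system for elliptic functions $f$, $g$:
\begin{equation}\label{S}
g+g^-=2(E-c)f,\qquad(E-c)(g-g^-)=2(Uf^+-U^-f^-).
\end{equation}
For any solution, $g^2-4Uff^+$ is periodic, hence constant.

\begin{lemma}\label{pair}
Let $\psi_1,\psi_2$ be distinct Bethe eigenfunctions with the same eigenvalue $E$. Then $\psi_2=\check\psi_1$ up to a periodic factor. Moreover, \eqref{S} then has a nonzero solution whose poles are bounded by a divisor independent of $E$.
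\end{lemma}

\begin{proof}
Put $f=1/(r_1-r_2)$ and $g=(r_1+r_2)f$. Subtracting the two equations \eqref{ric} gives $r_1r_2=Uf^+/f$, and hence $g^2-4Uff^+=1$. Adding them gives the first equation in \eqref{S}. The second follows by subtracting from $g^2-4Uff^+=1$ its shift.

Take $\psi_1,\psi_2$ as in Lemma~\ref{reg}. The relation $r_1r_2=Uf^+/f$ says that $f\Delta/(\psi_1\psi_2)$ is periodic. It is thus a trivial factor, which we absorb into $\psi_2$. Now
\[
f=\psi_1\psi_2/\Delta,\qquad g=a(\psi_1^+\psi_2+\psi_1\psi_2^+)/\Delta,
\]
which bounds the poles. Also $\psi_2$ and $\check\psi_1$ lie in the same space $\F_m^\chi\cap Q$, so $f$ is even by Lemma~\ref{even}.

Since $\tilde r_i=E-c-\check r_i$, the pair $(\tilde r_2,\tilde r_1)$ has the same $f$ as $(r_1,r_2)$. By \eqref{S} it also has the same $g$. Hence $r_2=\tilde r_1$.
\end{proof}

So each eigenvalue has at most two Bethe eigenfunctions, and only one if there is a symmetric one.

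\begin{proof}[Proof of Theorem~\ref{B}(b),(c)]
\emph{Step 1: a polynomial solution of \eqref{S}.} We first show that there are infinitely many non-symmetric Bethe eigenfunctions. For $m=0$ take exponentials. For $m>0$ fix a generic $t\in\C$. Write $\psi=e^{kz}\phi$, with $\phi$ in the $m$-dimensional space spanned by the products $\prod\sigma(z+t_i)$ with $\sum t_i=t$. The equations \eqref{bethe} take the form
\[
q^{d_i}\phi(P_i^+)=C_i\,\phi(P_i^-)\qquad(1\le i\le m),
\]
where $q=e^{hk}$, the $d_i$ are positive integers, and $C_i\ne0$. The determinant of this system is a polynomial in $q$. Its top and constant coefficients vanish only if $t+\sum P_i^+$ or $t+\sum P_i^-$ lies in $\Lambda$. So it has a root $q\ne0$. The resulting $\psi$ is non-symmetric because $2t\notin\Lambda$, and it is an eigenfunction by (a). Different $t$ modulo $\Lambda$ give different Bethe eigenfunctions.

By Lemma~\ref{pair}, for infinitely many $E$ the system \eqref{S} has a nonzero solution in one fixed finite-dimensional space. It therefore has a nonzero solution polynomial in $E$. Choose one with $G_0=\deg_Ef$ minimal. By \eqref{S}, $\deg_Eg=G_0+1$, and the leading coefficients of $f$ and $g$ are the same constant. We take it to be $1$.

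By minimality this solution is unique, and $f(\cdot,E)\not\equiv0$ for every $E$. The pair $(f(-z),g(-z-h))$ is another solution. So $f$ is even and $\check g=g^-$. The polynomial $R_0(E)=g^2-4Uff^+$ is monic of degree $2G_0+2$.

\emph{Step 2: the bijection and the operator $W$.} For $w^2=R_0(E)$ put $r=(g+w)/(2f)$. This is nonzero, and
\[
U^-/r^-=(g^--w)/(2f),\qquad\tilde r=(g-w)/(2f).
\]
So $r$ solves \eqref{ric}, and it is symmetric exactly when $w=0$. By Lemma~\ref{pair}, \eqref{ric} has no other elliptic solutions.

Write $f=\sum f_jE^j$ and $g=\sum g_jE^j$, and set
\[
W=\sum_j(2f_j\,aT-g_j)L^j .
\]
This operator has the stated extreme terms, and $W\psi=w\psi$ on the eigenfunction attached to $(E,w)$. A nonzero difference operator has finite-dimensional kernel over the field of periodic functions. So it cannot annihilate eigenfunctions of $L$ with infinitely many eigenvalues. It follows that $[L,W]=0$, that $W^2=R_0(L)$, and that $W$ anticommutes with $z\mapsto-z$.

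\emph{Step 3: $R$ divides $R_0$.} Let $0\ne\phi\in V_{\kappa,\varepsilon}$. Conjugation by $e^{\pi iz/h}$ replaces $T$ by $-T$ and preserves the anticommutation. So $W\phi/\phi$ is an odd elliptic function. On the other hand $R(L)W\phi=0$, so repeated use of Lemma~\ref{reg} gives $W\phi\in Q$. Then $W\phi/\phi$ is even by Lemma~\ref{even}. Hence $W\phi=0$ and $R_0(L)\phi=0$.

By Lemma~\ref{pair}, each eigenvalue of $L$ on $\bigoplus V_{\kappa,\varepsilon}$ has a one-dimensional eigenspace. So $R$ is the minimal polynomial of $L$ on this sum, and it divides $R_0$.

\emph{Step 4: $R_0$ divides $R$.} Let $E_0$ be a root of $R_0$ of multiplicity $k$. Let $\psi_0\in V_{\kappa,\varepsilon}$ be the corresponding symmetric eigenfunction. Put $E=E_0+t$ and work modulo $t^k$. Then $r=g/(2f)$ satisfies \eqref{ric} and $r^2=Uf^+/f$.

As $f$ is even, we can write $f=f|_{t=0}\,F^2$ with $F\in1+t\,\C(\wp)[[t]]$. Taking square roots gives $r=r|_{t=0}\,F^+/F$. So $\psi_0F=\sum\psi_jt^j$ satisfies $L\psi=E\psi$ modulo $t^k$, that is,
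\[
(L-E_0)\psi_j=\psi_{j-1}\qquad(0<j<k).
\]
By Lemma~\ref{reg} and induction, these $\psi_j$ lie in $Q$, and hence in $V_{\kappa,\varepsilon}$. They form a Jordan chain of length $k$. Thus $R_0=R$, which proves (b).

\emph{Step 5: the genus.} Fix $\kappa$ and put $l_p=m_p+(-1)^\kappa\delta_pm'_p$, so that $|l|\equiv m\pmod 2$. The sum of \eqref{dim} over all $\varepsilon$ with $|\varepsilon|\equiv|l|$ is invariant under permutations and under $l_p\mapsto-1-l_p$. So we may assume $l_0\ge l_1\ge l_2\ge l_3\ge0$. Pair each $\varepsilon$ with its complement. The sum becomes
\[
\begin{cases}1+\frac12\bigl(3l_0+l_1+l_2-l_3+|l_0-l_1-l_2+l_3|\bigr),&|l|\text{ even},\\[2pt]
\frac12\bigl(3l_0+l_1+l_2+l_3+3+|l_1+l_2+l_3-l_0+1|\bigr),&|l|\text{ odd}.\end{cases}
\]
In both cases this is $2\mathsf g(l)+1$. Adding over $\kappa$ gives $G_0=G$.

\emph{Step 6: the commutant.} Comparison of extreme terms shows that the operators $L^j$ and $aTL^j$, $j\ge0$, form a basis of $\D$ over the elliptic functions. Let $Y=\sum(2f'_j\,aT-g'_j)L^j$ commute with $L$, and put $f'=\sum f'_jE^j$ and $g'=\sum g_j'E^j$.

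A non-symmetric Bethe eigenfunction $\psi$ spans its space $\F^\chi_m\cap Q$. By Lemma~\ref{reg}, $Y\psi/\psi$ is therefore constant. So both functions $f'(g\pm w)/f-g'$ are independent of $z$ when $w\neq0$. Hence $f'=A(E)f$ and $g'=A(E)g-B(E)$ with rational $A$, $B$. These are polynomials, because $f(\cdot,E)$ never vanishes identically. Thus $Y=WA(L)+B(L)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Theorem~\ref{B} gives (1)$\Rightarrow$(2) and (1)$\Rightarrow$(5). Clearly (2)$\Rightarrow$(3), part (a) gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) was proved above.

Assume (5), with commuting element $Y$. The basis in Step~6 exists for all couplings. So $\D/\D(L-E)$ has basis $1,aT$ over the elliptic functions, and right multiplication by $Y$ is an endomorphism of this module. Its trace and determinant are periodic and elliptic, hence constant. Since $Y\notin\C[L]$, it is a constant scalar for only finitely many $E$. For any other $E$ and an eigenvalue $w$, the cokernel of $Y-w$ has rank one. In it $aT\cdot1=r\cdot1$, where $r$ is an elliptic solution of \eqref{ric}. This proves (3).
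\end{proof}

\section{Several variables and arbitrary step}

Now let $h\notin\Lambda$ be arbitrary. Introduce a ninth coupling $\mu$, and put
\[
v(z)=\frac{\sigma(z-\mu)}{\sigma(z)},\qquad\Omega(z)=v(z-\gamma)v(-z-\gamma)=\beta_0+\beta_1\varphi(z).
\]
Here $\beta_0$ and $\beta_1=\sigma(\mu)\sigma(\mu+h)/\sigma(h)$ are constants. Van Diejen's $BC_n$ Hamiltonian \cite{vD,KH} is, up to normalization and an additive constant,
\begin{gather*}
L_n=\sum_{i=1}^n\bigl(A_iT_i+B_iT_i^{-1}\bigr)+C,\qquad A_i=a(z_i)\prod_{j\ne i}v(z_i+z_j)v(z_i-z_j),\\
B_i(z)=A_i(-z),\qquad C=-\sum_p\delta_pc_p\,\beta_1^{-1}\Bigl(\prod_i\Omega(z_i+\omega_p)-\beta_0^n\Bigr),
\end{gather*}
where $T_i$ shifts $z_i$ by $h$. The expression for $C$ is polynomial in $\beta_1$. The operator is invariant under signed permutations, and $L_1=L$.

The product
\begin{equation}\label{AB}
A_i\,T_i(B_i)=U(z_i)\prod_{j\ne i}\Omega(z_i+z_j+\gamma)\,\Omega(z_i-z_j+\gamma)
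\end{equation}
is gauge invariant. Let $\Phi_1^+=\Phi_1/a$ and $\Phi_2^+=\Phi_2/v$. Conjugation by
\[
\Psi_0=\prod_i\Phi_1(z_i)\prod_{i<j}\Phi_2(z_i-z_j)\Phi_2(z_i+z_j)
\]
turns $A_i$ into $\prod_{j<i}\Omega(z_i-z_j+\gamma)$. So the equivalence class of $L_n$ depends only on $(U,\delta_pc_p)$, up to scaling by $(\lambda^2,\lambda)$, and on $\Omega$, up to a constant factor. It is therefore unchanged by the reflections of Lemma~\ref{sym}, by $\mu\mapsto-h-\mu$, and by adding periods to $\mu$.

For $n\ge2$ we call $L_n$ \emph{integral} if $L$ is integral and $\mu\in\Pi$. It is then equivalent to an operator with couplings \eqref{int} and $\mu=hm_*$, $m_*\in\Z_{\ge0}$.

Bloch functions on $\C^n$ are defined by characters $\chi$ of $\Lambda^n$. Extend $\log|\chi|$ to an $\R$-linear form on $\C^n$, and let $\xi_i$ be its value at $he_i$. We call $\xi\in\R^n$ the \emph{exponent}. It measures growth along the lattice $h\Z^n$.

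\begin{theorem}\label{C}
Let $n\ge1$ and $h\notin\Lambda$, and let all couplings be arbitrary. The following are equivalent:
\begin{itemize}
\item[(1)] $L_n$ is integral;
\item[(2)] for some meromorphic $\Psi\neq0$, the operator $\hat L=\Psi^{-1}L_n\Psi$ has elliptic coefficients and has a Bloch eigenfunction of every exponent $\xi\in\R^n$.
\end{itemize}
If \eqref{int} holds and $\mu=hm_*$, one can take $\Psi=\prod_i\sigma(z_i)^M$ with $M=m+2(n-1)m_*$. The corresponding eigenfunctions $\psi$ of $L_n$ can be chosen entire. They then satisfy \eqref{bethe} in each variable, with $\ell$ replaced by $Mh$, together with
\begin{equation}\label{bethe2}
\psi(z+j\gamma\alpha)=\psi(z-j\gamma\alpha)\quad\text{for }(\alpha,z)=0,\quad\alpha=e_i\pm e_k\ (i<k),\quad1\le j\le m_* .
\end{equation}
\end{theorem}

\begin{remark}
The theorem concerns the Hamiltonian $L_n$ alone. For $n\ge2$ we make no claim about the higher integrals, or about completeness as in Theorem~\ref{B}.
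\end{remark}

\subsection{Local forms of the operator}

Put $\ell_n=\ell+2(n-1)\mu$. Under $z_1\mapsto z_1+2\omega$, the coefficient $A_1$ is multiplied by $e^{-2\eta(\omega)\ell_n}$. The coefficients $C$ and $A_i,B_i$ with $i>1$ are even and elliptic in $z_1$. If $h\notin\Gamma$, then $C+\delta_pe^{\eta(\omega)\ell_n}A_1$ is regular along $z_1=\omega-\gamma$ for $\omega\in\omega_p+\Lambda$.

For irrational step, Lemma~\ref{local} therefore holds in the variable $z_1$, with the same proof. One replaces $\ell$ by $\ell_n$, points by hyperplanes, and $c$ by the part of $L_n$ that does not shift $z_1$.

For $n\geq2$, let $s$ exchange $z_1$ and $z_2$, and put $Y_j=\{z_1-z_2=jh\}$. Then
\begin{equation}\label{two}
L_n=v(z_1-z_2)\mathcal A+v(z_2-z_1)\,s\mathcal As+\mathcal C,\qquad v(z_1-z_2)\mathcal A=A_1T_1+B_2T_2^{-1},
\end{equation}
where $\mathcal C$ does not shift $z_1$ or $z_2$. At a generic point of each $Y_j$, the coefficients of $\mathcal A$ and $\mathcal C$ are regular, and those of $\mathcal A$ are nonzero.

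Finally, suppose that $h$ has finite order $N$ in $\C/\Lambda$, and that $\hat L$ has elliptic coefficients $\hat A_i,\hat B_i,C$. Consider functions with $\phi(z+Nhe_i)=q_i^N\phi(z)$. For a Bloch function, $|q_i|=e^{\xi_i}$. Restrict such functions to a generic set $z+h\Z^n$ and divide the value at $z+h\mathbf j$ by $q^{\mathbf j}$. Then $\hat L$ becomes the matrix
\[
\hat L_q(z)=\sum_i\bigl(q_i\hat A_iT_i+q_i^{-1}\hat B_iT_i^{-1}\bigr)+C
\]
acting on functions on $(\Z/N)^n$.

\subsection{Necessity}

Assume (2).

\emph{Rational step.} Each Bloch eigenfunction gives an identity $\det(E-\hat L_q(z))\equiv0$ in $z$. Take $\xi=(\xi_1,0,\dots,0)$ with $\xi_1\to+\infty$. Then $E/q_1$ is bounded, and a limit point $\lambda$ satisfies $\det(\lambda-\hat A_1T_1)\equiv0$. This determinant is a product of translates of $\lambda^N-\prod_{k=1}^NT_1^k(\hat A_1)$. So $\prod_kT_1^k(\hat A_1)$ is constant.

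Letting $\xi_1\to-\infty$ gives the same for $\hat B_1$. By \eqref{AB}, $U$ has degree zero on every orbit, and so does $\Omega$ if $n\ge2$. The first statement means that $L$ is integral, and the second that $\mu\in\Pi$.

\emph{Irrational step.} Let $\varrho$ be the reflection $z_1\mapsto2\omega-z_1$, and consider the hyperplanes $z_1=\omega+u_j$. Suppose that a Bloch function $F$ satisfies $F=F\circ\varrho$ on these hyperplanes for all large $j$. Put $F_1=F/(F\circ\varrho)$. The elliptic function $T_1F_1/F_1$ equals $1$ on infinitely many hypersurfaces of $(\C/\Lambda)^n$, hence everywhere. So $F_1$ is periodic in $z_1$, and the exponent of $F$ satisfies $\xi_1=0$. The same argument with $s$ and the $Y_j$ gives $\xi_1=\xi_2$.

Suppose that $L$ is not integral. Choose a special orbit $\omega+O$ on which the numerator in \eqref{ax} has no zeros. Since $T_1\Psi/\Psi=\hat A_1/A_1$, we can multiply $\Psi$ by a periodic function of $z_1$ so that it has order zero along $z_1=\omega+u_j$ for $j\ll0$. Lemma~\ref{local}(ii) then applies to every eigenfunction $\Psi\phi$ with $\phi$ Bloch. So the quotient of any two such eigenfunctions has the property just discussed. They all have the same $\xi_1$, contrary to (2).

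Suppose now that $n\ge2$ and $\mu\notin\Pi$. Then $v$ has no zeros on $h\Z$, and its only pole there is at $0$. Multiply $\Psi$ by a periodic function of $z_1-z_2$ so that it has order zero along $Y_j$ for $j\ll0$. Let $\Psi_j$ be its leading Laurent coefficient along $Y_j$. Say that a function on $Y_j$ has \emph{type} $\tau$ if its quotient by $\Psi_j$ is Bloch in the direction $e_1+e_2$, with exponent $\tau$.

The two-term operator $\mathcal A$ maps functions on $Y_{j+1}$ to functions on $Y_j$. The quotient of two nonzero elements of its kernel is $T_1T_2$-invariant. So for each $j$ at most one type occurs in the kernel. Let $\psi=\Psi\phi$ be an eigenfunction for which $\tau=\xi_1+\xi_2$ avoids this countable set of types.

The leading coefficient of $\psi$ along each $Y_j$ has type $\tau$. If $Y_{j+1}$ were the leftmost polar hyperplane of $\psi$, then $\mathcal A\psi$ would be regular along $Y_j$ by \eqref{two}. The leading coefficient would then lie in the kernel, which is impossible. So the eigenfunction $d=\psi-s\psi$ is regular along all $Y_j$, and it vanishes on $Y_0$.

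Assume that $d$ vanishes on $Y_0,\dots,Y_j$. Then $\mathcal Ad=0$ on $Y_j$. For $j>0$ this follows directly from \eqref{two}, and for $j=0$ from its residue. On $Y_{j+1}$ we have
\[
s\psi=(T_1^{-1}T_2)^{j+1}\psi=J\psi .
\]
Here $J$ is invariant under $\Lambda(e_1+e_2)$, because $T_1\psi/\psi$ and $T_2\psi/\psi$ have the same constant multipliers in this direction. So the restriction of $d$ to $Y_{j+1}$ is zero or has type $\tau$. As it lies in the kernel of $\mathcal A$, it is zero.

By induction, $\psi=s\psi$ on every $Y_j$. Taking quotients as before, we find that all these eigenfunctions have the same $\xi_1-\xi_2$. This contradicts (2). \qed

\subsection{Sufficiency}

Assume \eqref{int} and $\mu=hm_*$, and take $\Psi=\prod_i\sigma(z_i)^M$. Then $\ell_n=Mh$, so $\hat L$ has elliptic coefficients. If $M=0$ they are constant, so let $M>0$. We first treat a dense set of rational steps, and then pass to the limit.

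\emph{Step 1: simple spectrum.} Put $\bar\Omega=\beta_0+2\beta_1\eta(\gamma)$. This is a real-analytic function of $\gamma\in\C\setminus\Gamma$. It equals $1$ if $m_*=0$, and otherwise it is not holomorphic. So it is nonzero on a dense open set. Hence the rational steps of order $N>2M+1$ with $\bar\Omega\ne0$ are dense. Fix one. A telescoping sum shows that
\[
\frac1N\sum_{k=1}^N\Omega(z+kh)=\bar\Omega .
\]

We claim that $\hat L_q(z)$ has simple spectrum for generic $z$ and $q$. Scaling all $q_i$ to infinity together, we may drop the terms with $\hat B_i$ and $C$. Take $\Phi_1=\Phi$ and $\Phi_2=\prod_{k=1}^{m_*}\sigma(z-kh)$. Then $\Psi_0/\Psi$ is Bloch, so passing to the gauge $\Psi_0$ only rescales the $q_i$. It remains to consider
\[
K_n=\sum_{i=1}^nq_i\prod_{j<i}\Omega(z_i-z_j+\gamma)\,T_i .
\]
The matrix $T_1$ is diagonalizable. The compression of $K_n-q_1T_1$ to each of its eigenspaces is $\bar\Omega K_{n-1}$, in the variables $z_2,\dots,z_n$. So as $q_1\to\infty$, the eigenvalues of $K_n$ are $q_1e^{2\pi ik/N}+\bar\Omega\lambda+o(1)$, where $\lambda$ runs over the eigenvalues of $K_{n-1}$. The claim follows by induction.

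The torus $|q_i|=e^{\xi_i}$ is Zariski dense. So for any $\xi$ we can fix a character $\chi$ of exponent $\xi$ for which the spectrum is simple.

\emph{Step 2: a sheaf preserved by $L_n$.} Let $\mathcal L$ be the line bundle on $(\C/\Lambda)^n$ whose sections are the functions $\Psi\phi$, with $\phi$ of multiplier $\chi$. Let $\mathcal E$ be its direct image under the isogeny $\pi:(\C/\Lambda)^n\to(\C/\Pi)^n$. This is a vector bundle of rank $N^n$.

Each Bethe equation compares values at points which differ by an element of $h\Z^n$. So the equations define a coherent subsheaf $\mathcal Q\subset\mathcal E$. It is reflexive, since the conditions are imposed along hypersurfaces.

The operator $L_n$ preserves $\mathcal Q$. For the conditions \eqref{bethe} and the poles along $z_i=\mathrm{const}$, this is the forward implication in Lemma~\ref{local}(i). That computation is local, and $N>2M+1$ ensures that no further poles interfere.

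For \eqref{bethe2} it suffices to take $\alpha=e_1-e_2$ and $m_*>0$. Near the $h\Z^n$-orbit of a generic point of $Y_j$, split a section into its $s$-even and $s$-odd parts. The image of the even part is even, with at most a simple pole along $Y_0$, and so is regular. The odd part vanishes on $Y_j$ for $|j|\le m_*$. By \eqref{two} and $v(hm_*)=0$, its image is regular and has the same property.

Thus $L_n$ is an endomorphism of the sheaf $\mathcal Q$, linear over functions on $(\C/\Pi)^n$. The coefficients of its characteristic polynomial are holomorphic, hence constant. The eigenvalues are distinct by Step~1. So $\mathcal Q$ is a direct sum of $N^n$ eigensheaves $\mathcal N$. These are reflexive of rank one, and so are line bundles.

\emph{Step 3: the eigensheaves are flat.} We use the Appell--Humbert theory \cite[Ch.~I]{M}. A line bundle on a complex torus has a Hermitian form whose imaginary part is integral on the lattice. The form is positive semidefinite if the bundle has a nonzero section. If the form is zero, the bundle is given by a character.

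Write the form of $\mathcal N$ as $S/\mathrm{area}(\C/\Pi)$, with $S$ a Hermitian matrix. Integrality gives $S_{ik}\Pi\subset\Pi$. The entry $S_{ii}$ is the degree of $\mathcal N$ on a generic curve $\C/\Pi$ in the $i$th coordinate direction.

On such a curve $\mathcal E$ has degree $MN^{n-1}$, by Riemann--Roch. The sheaf $\mathcal Q$ is cut out there by $MN^{n-1}$ linear conditions, namely $m+2(n-1)m_*$ for each of the $N^{n-1}$ curves above it. Hence $\sum_{\mathcal N}S_{ii}\ge0$.

On the other hand, the inclusion $\mathcal N\subset\pi_*\mathcal L$ gives a nonzero section of $\mathcal L\otimes\pi^*\mathcal N^{-1}$. So $M\cdot\mathrm{Id}-NS$ is positive semidefinite. As $N>M$, every $S_{ii}\le0$, and hence every $S_{ii}=0$. Then $|S_{ik}|\le M/N<1$, which together with $S_{ik}\Pi\subset\Pi$ forces $S_{ik}=0$. Thus $S=0$.

Take a nonzero meromorphic section $\psi_0$ of some $\mathcal N$. Its divisor, as a section of $\mathcal N$, is the divisor of a function $\vartheta$ on $\C^n$ with constant multipliers under $\Pi^n$. Multiplying by an exponential, we make $\vartheta$ periodic in each variable, and hence of exponent zero. Then $\psi=\psi_0/\vartheta$ is an entire eigenfunction which satisfies the Bethe equations, and $\psi/\Psi$ is Bloch of exponent $\xi$.

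\emph{Step 4: the limit.} Any such $\psi$ can be written as $e^{(k,z)}\theta(z+t)$, with $t$ in a fixed compact set. Here $\theta$ lies in the finite-dimensional space of entire functions for which $\theta/\Psi$ is elliptic. This space does not depend on $\gamma$. We have
\[
\xi_i=\operatorname{Re}\bigl(hk_i+2M\eta(\gamma)t_i\bigr).
\]
Using trivial factors, we arrange that $0\le\operatorname{Im}(hk_i)<2\pi$ and $\|\theta\|=1$.

Now fix $\xi$ and an arbitrary step, and approach it by steps of the kind fixed in Step~1. The data $(k,t,\theta)$ are bounded, so along a subsequence $\psi$ converges to a nonzero entire function. The coefficients of $L_n$ depend continuously on $\gamma$, so the eigenvalues $L_n\psi/\psi$ converge too. The limit is an eigenfunction, satisfies the Bethe equations, and has exponent $\xi$. This completes the proof of Theorem~\ref{C}. \qed

\begin{remark}
For $n=1$, a similar limit shows that at rational step every $E\in\C$ still has an eigenfunction \eqref{psi} satisfying \eqref{bethe}. Approach the step by irrational ones, and apply Theorem~\ref{B} with the $t_i$ in a compact set. The equation $L\psi/\psi=E$ at a generic point keeps $e^{hk}$ away from $0$ and $\infty$. After removing trivial factors, a subsequence converges.
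\end{remark}

\end{document}
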